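\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Quantum Codes with Fewer Checks than BCH Codes\\ Derived from Twisted Polynomial Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Ge obtained quantum codes by evaluating polynomials at nonconjugate roots of unity. In this paper, we first extend their theorem and prove a stronger distance bound in the binary case. For every fixed $d\geq3$ and all large $n$, this gives explicit binary stabilizer codes $[[n,k,\geq d]]$ with
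$n-k\leq\lceil 2(d-2)/3\rceil\log_2 n+O(\log\log n)$.
For large $d$, the best earlier coefficient of $\log_2 n$ was the BCH value $\lceil 3(d-2)/4\rceil$, even among classical quaternary codes. We then prove that the new coefficient is optimal for algebraic check systems, and that stabilizer codes cannot attain the coefficient of the Hamming bound at any even distance $d\geq4$. At distance four we find the optimal coefficient, which is $1.0889\ldots$.
\end{abstract}

\section{Introduction}
A stabilizer code is described by a classical code which contains its dual \cite{CRSS98,AK01}. Many of the good quantum codes now known therefore come from classical algebraic codes, above all from BCH codes and their relatives \cite{S99,AKS07,ZLWY20}. Given the length $n$ and the distance $d$, the problem is to make the redundancy $n-k$ small.

Polynomial evaluation is one source of such codes \cite{JX13,ZG15,GHR19}. Zhang and Ge \cite[Theorem III.5]{ZG15} work in characteristic $p$ with a modulus $m$ for which $\mathrm{ord}_m(q)$ is a power of $p$. They evaluate at nonconjugate $m$-th roots of unity and bound the distance by counting roots. Their theorem improved several entries of the tables \cite{G07}. When $d$ is fixed and $m$ is primitive, their binary codes have redundancy about $\frac34d\log_2n$, and so do quantum BCH codes \cite{AKS07}.

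The factor $\frac34$ is inherited from classical coding. Say that a family of quaternary codes of distance $d$ has \emph{coefficient} $c$ if it uses $(c+o(1))\log_2n$ check bits; for binary stabilizer codes we count $n-k$. The Hamming bound gives $c\geq\lfloor(d-1)/2\rfloor$, and extended BCH codes give $c=\lceil3(d-2)/4\rceil$. Better quaternary codes are known for $d=4,5,6$; see \cite{DZ78} and the survey in \cite[Section II]{YD04}. For general $d$, Yekhanin and Dumer \cite{YD04} reached $d-3+\frac1{d-2}$, and Yekhanin \cite{Y26} recently reached $d-3$ with nonlinear codes. Neither bound improves on quaternary BCH codes when $d\geq7$, and we know of no earlier construction that does.

In this work we lower the factor from $\frac34$ to $\frac23$. Theorem~\ref{main} contains the theorem of Zhang and Ge for every alphabet, without the requirement that $\mathrm{ord}_m(q)$ be a power of $p$, and adds a new distance bound for binary quantum codes. From that bound we obtain codes
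$$[[n,\ n-2t(\lceil 2d/3\rceil-1),\ \geq d]]_2,\qquad n=\frac{4^t-1}{3},\quad 2\leq d\leq2^{t-1},$$
and, at all large lengths, codes with coefficient $\lceil2(d-2)/3\rceil$. This is smaller than the BCH coefficient for $d=8,9$ and for all $d\geq11$. The proof replaces each quaternary symbol by a binary triple of even weight. That concatenation is classical (see \cite{DZ78,J85}); our point is to choose the checks so that the BCH bound applies to the binary image instead of the quaternary code.

One would like to reach the Hamming coefficient, and we find two obstacles. First, $\lceil2(d-2)/3\rceil$ is exactly the best coefficient for checks that are algebraic functions of the locators and keep their distance over all extension fields. Second, for every even $d\geq4$ the Hamming coefficient is not attained by any stabilizer codes. For $d=4$ we determine the true coefficient. For $d\geq6$ it remains unknown, and we do not decide whether it is $d/2+o(d)$. We also do not improve the leading term for nonbinary quantum codes. Our gains concern long codes, and we claim no new entries in the tables of lengths at most $256$ \cite{G07,Gi26}.

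Section~\ref{pre} collects the facts that we need. Section~\ref{codes} constructs the classical codes and the quantum codes. Section~\ref{bounds} proves the lower bounds and settles distance four.

\section{Preliminaries}\label{pre}
We write $\F_4=\{0,1,\omega,\omega^2\}$, and $\wt$ for the Hamming weight. The Euclidean dual of a linear code $C$ is $C^{\bot E}$. Over $\F_{l^2}$, the dual with respect to $\sum_ix_iy_i^l$ is the Hermitian dual $C^{\bot H}$. In all asymptotic statements $d$ is fixed, $n\to\infty$, and implied constants may depend on $d$.

Let $\gcd(m,q)=1$, and let $U_m$ be the group of $m$-th roots of unity in an extension of $\F_q$. For $v:U_m\to\F_q$ and $j\in\Z_m$, put $\widehat v(j)=\sum_{\beta\in U_m}v(\beta)\beta^j$. For a nonempty set $W\subseteq\Z_m$, let $\delta(W)$ be the largest $\delta$ such that some $\delta-1$ cyclically consecutive residues all lie outside $W$.

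\begin{lemma}[BCH Bound \cite{HP03}]\label{bch}
If $v\neq0$ and $\widehat v$ vanishes outside $W$, then $\wt(v)\geq\delta(W)$.
\end{lemma}

An additive code of length $n$ is an additive subgroup of $\F_4^n$. It has redundancy $\rho$ if it has $2^{2n-\rho}$ words. It is then the kernel of a map $c\mapsto\sum_i\phi_i(c_i)$, where each $\phi_i:\F_4\to\F_2^\rho$ is additive. Shortening neither increases the redundancy nor decreases the distance.

\subsection{Quantum Codes}
The form $x*y=\sum_i(x_iy_i^2+x_i^2y_i)$ on $\F_4^n$ takes values in $\F_2$, and is alternating and nondegenerate. Let $\bot$ denote duality for this form. By \cite{CRSS98}, a binary stabilizer code $[[n,k,\geq d]]_2$ with $k\geq1$ is given by an additive code $\cS\subseteq\cS^\bot$ with $2^{n-k}$ words such that $\cS^\bot\setminus\cS$ has no word of weight less than $d$. We call it \emph{pure} if $\cS^\bot$ has no nonzero word of weight less than $d$. Let $R(n,d)$ be the least value of $n-k$ among all these codes, pure or not.

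\begin{theorem}[Hermitian Construction \cite{CRSS98,AK01}]\label{herm}
A linear $[n,k,\geq d]$ code $C$ over $\F_{l^2}$ with $C^{\bot H}\subseteq C$ gives a quantum code $[[n,2k-n,\geq d]]_l$. For $l=2$ this is a pure stabilizer code, with $\cS=C^{\bot H}$ and $\cS^\bot=C$.
\end{theorem}

\subsection{Sum-Free Sets and Varieties}
The following facts are used only in Section~\ref{bounds}. Let $H(\theta)=-\theta\log_2\theta-(1-\theta)\log_2(1-\theta)$. For $0<\theta\leq\frac12$, a set of size $\rho$ has at most $2^{H(\theta)\rho}$ subsets of size at most $\theta\rho$.

A \emph{tri-colored sum-free set} in $\F_2^\rho$ is a family of triples $(x_i,y_i,z_i)$ such that $x_i+y_j+z_k=0$ if and only if $i=j=k$. The next result is the binary case of \cite[Theorem 2]{KSS18}, whose proof is completed in \cite{P18}. The exponent goes back to the construction of Fu and Kleinberg \cite{FK14}.

\begin{theorem}[\cite{KSS18}]\label{sumfree}
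For all large $\rho$, there is a tri-colored sum-free set in $\F_2^\rho$ of size at least $2^{H(1/3)\rho-O(\sqrt\rho)}$.
\end{theorem}

\begin{lemma}[{\cite[Chapter 1, Section 6]{Sh13}}]\label{krull}
Let $Y$ be an irreducible quasiprojective variety over an algebraically closed field. If $N$ regular functions on $Y$ have a common zero, then their common zero set has dimension at least $\dim Y-N$.
\end{lemma}

\section{New Quantum Codes from Twisted Polynomial Codes}\label{codes}
Throughout this section we use the notation below.
\begin{itemize}
\item $l$ is a power of a prime $p$, and $q=l^2$.
\item $m>1$ is prime to $p$, $t=\mathrm{ord}_m(q)$, and $K=\F_{q^t}\supseteq U_m$.
\item $r$ is a common divisor of $m$ and $l+1$. Thus $U_r\subseteq\F_q$.
\item $f\geq1$ is a power of $p$ dividing $t$, and $Q=q^{t/f}$.
\item $g=0$ if $f=1$, and $g=\gcd(m,q^{t/p}-1)$ if $f>1$.
\end{itemize}

\subsection{Twisted Polynomial Codes}
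Let $U^*$ consist of those $\beta\in U_m$ for which $\beta,\beta^Q,\ldots,\beta^{Q^{f-1}}$ are distinct. If $f>1$, the excluded elements are those with $\beta^{q^{t/p}}=\beta$. So $|U^*|=m-g$ in all cases.

The maps $\beta\mapsto\zeta\beta^{Q^a}$, with $\zeta\in U_r$ and $0\leq a<f$, form a group which acts freely on $U^*$. Indeed, if $\zeta\beta^{Q^a}=\beta$, then applying the map $f$ times gives $\zeta^f=1$. Hence $\zeta=1$, since $\gcd(r,f)=1$, and then $a=0$. Choose representatives $\beta_1,\ldots,\beta_n$ of the orbits, where
$$n=\frac{m-g}{rf}.$$
Finally, let
$$\Omega=\{j\in\Z_m\mid j\equiv1\ (\mathrm{mod}\ r),\text{ and }j,jQ,\ldots,jQ^{f-1}\text{ are distinct in }\Z_m\}.$$
This is a union of $q$-cyclotomic cosets. It contains $1$, and $-l\Omega=\Omega$.

\begin{definition}
For $j\in\Z_m$, let
$$h_j(x)=\sum_{a=0}^{f-1}x^{jQ^a},$$
regarded as a function on $U_m$, and let $\mathbf h_j=(h_j(\beta_1),\ldots,h_j(\beta_n))\in K^n$.
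\end{definition}

\begin{lemma}\label{poly}
The following statements hold.
\begin{enumerate}
\item[(i)] $h_{jQ}=h_j$, $h_j^p=h_{pj}$, and $h_j(\zeta\beta^{Q^a})=\zeta^jh_j(\beta)$ for $\zeta\in U_r$.
\item[(ii)] $h_j(\beta)=0$ if $\beta\in U_m\setminus U^*$, or if $j,jQ,\ldots,jQ^{f-1}$ are not distinct.
\item[(iii)] If $j$ runs through representatives of the orbits of multiplication by $Q$ on $\Omega$, then the vectors $\mathbf h_j$ are linearly independent over $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). This follows from $Q^f\equiv1\pmod m$ and $\zeta^Q=\zeta$.

(ii). In either case the sequence $(\beta^{jQ^a})_{0\leq a<f}$ has a period which properly divides $f$. The sum is therefore a multiple of $p$ times a shorter sum.

(iii). Suppose that a linear combination $F$ of these $h_j$ vanishes at $\beta_1,\ldots,\beta_n$. Then $F$ vanishes on $U^*$ by (i), and on $U_m$ by (ii). The characters $x^{jQ^a}$ of $U_m$ which occur in $F$ are distinct, so all coefficients are zero.
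\end{proof}

Let $T\subsetneq\Omega$ be a union of $q$-cyclotomic cosets, and put $S=\Omega\setminus T$. Our classical code is
$$C(T)=\Big\{c\in\F_q^n\ \Big|\ \sum_{i=1}^nc_ih_j(\beta_i)=0\text{ for all }j\in T\Big\}.$$

\begin{proposition}\label{param}
The code $C(T)$ has dimension $n-|T|/f$, and its minimum distance $d$ satisfies
\begin{equation}\label{old}
d\geq\frac{\delta(S)}{rf}.
\end{equation}
If $q=4$ and $r=3$, then also
\begin{equation}\label{new}
d\geq\frac{\delta(S\cup2S)}{2f}.
\end{equation}
\end{proposition}
\begin{proof}
Let $V$ be the $K$-span of the $\mathbf h_j$ with $j\in T$. By Lemma~\ref{poly}, it has dimension $|T|/f$ and is stable under taking $q$-th powers of the coordinates. Its reduced echelon basis is unique, so that basis lies in $\F_q^n$. Hence $V_0=V\cap\F_q^n$ has dimension $|T|/f$, and $C(T)=V_0^{\bot E}$.

Let $0\neq c\in C(T)$. Define $v:U_m\to\F_q$ by $v(\zeta\beta_i^{Q^a})=\zeta^{-1}c_i$, and by $v=0$ outside $U^*$. Then $\wt(v)=rf\,\wt(c)$ and
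$$\widehat v(j)=\Big(\sum_{\zeta\in U_r}\zeta^{j-1}\Big)\Big(\sum_{i=1}^nc_ih_j(\beta_i)\Big).$$
The first factor is zero unless $j\equiv1\pmod r$. The second is zero if $j\in T$, or if the residues $jQ^a$ are not distinct. So $\widehat v$ vanishes outside $S$, and Lemma~\ref{bch} gives \eqref{old}.

Now let $q=4$ and $r=3$, and consider the binary word $b=v+v^2$. On each coset of $U_3$ in its support, $v$ takes the values $1,\omega,\omega^2$ once each. At those points $b$ takes the values $0,1,1$. Hence $\wt(b)=2f\,\wt(c)$. For every $j\in\Z_m$,
$$\widehat b(2j)=\widehat v(2j)+\widehat v(j)^2.$$
As $m$ is odd, $\widehat b$ vanishes outside $S\cup2S$. Lemma~\ref{bch} applied to $b$ gives \eqref{new}.
\end{proof}

\subsection{New Quantum Codes}
We next give a condition for dual containment.

\begin{proposition}\label{dual}
If $T\cap(-lT)=\emptyset$, then $C(T)^{\bot H}\subseteq C(T)$.
\end{proposition}
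\begin{proof}
The words of $C(T)^{\bot H}$ are the coordinatewise $l$-th powers of the words of $V_0$. They lie in the $K$-span of the $\mathbf h_{lj'}$ with $j'\in T$. It is therefore enough to show that $\mathbf h_j$ and $\mathbf h_{lj'}$ are Euclidean orthogonal for $j,j'\in T$. Since $j+lj'\equiv1+l\equiv0\pmod r$, Lemma~\ref{poly} gives
$$r\sum_{i=1}^nh_j(\beta_i)h_{lj'}(\beta_i)=\sum_{\beta\in U^*}\beta^jh_{lj'}(\beta)=\sum_{\beta\in U_m}\beta^jh_{lj'}(\beta)=\sum_{a=0}^{f-1}\sum_{\beta\in U_m}\beta^{j+lj'Q^a}.$$
We have $j'Q^a\in T$, so no exponent on the right is zero in $\Z_m$. Each inner sum thus vanishes, and $r\neq0$ in $K$.
\end{proof}

Our main theorem follows.

\begin{theorem}\label{main}
Let $l,m,r,f,g$ and $\Omega$ be as above. Suppose that $T\subseteq\Omega$ satisfies the following conditions:
\begin{enumerate}
\item $T$ is a union of $l^2$-cyclotomic cosets modulo $m$;
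\item $T\cap(-lT)=\emptyset$.
\end{enumerate}
Put $S=\Omega\setminus T$. Then there is a quantum code $[[n,k,d]]_l$ with
$$n=\frac{m-g}{rf},\qquad k=n-\frac{2|T|}{f},\qquad d\geq\Big\lceil\frac{\delta(S)}{rf}\Big\rceil.$$
If $l=2$ and $r=3$, then moreover
$$d\geq\Big\lceil\frac{\delta(S\cup2S)}{2f}\Big\rceil.$$
\end{theorem}
\begin{proof}
Condition 2) implies $T\neq\Omega$. Apply Theorem~\ref{herm} to $C(T)$, using Propositions~\ref{param} and~\ref{dual}.
\end{proof}

\begin{remark}
Take $r=1$, $f=p$ and $t=p^b$ with $b\geq1$. Then $\Omega$ is the union of the cyclotomic cosets of size $t$, and condition 2) reads $S\cup(-lS)=\Omega$. We get $n=(m-g)/p$ and $k=(2|S|-m+g)/p$. Since $0\notin S$, we also have $\delta(S)\geq m+1-\max S$. This is \cite[Theorem III.5]{ZG15}. For $f=1$, the first distance bound is the BCH bound for constacyclic codes. All improvements over BCH codes below come from the second bound.
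\end{remark}

For the rest of this section let $l=2$, $r=3$, $f=1$ and $m=4^t-1$. Given a set $J$ of integers prime to $6$, let $Z_J\subseteq\Z_m$ be the union of their $2$-cyclotomic cosets, and let $T_J=Z_J\cap\Omega$. Doubling exchanges the classes $1$ and $2$ modulo $3$. Therefore $Z_J$ is the disjoint union of $T_J$ and $2T_J$, and $S\cup2S$ consists of the residues outside $Z_J$ which are not divisible by $3$. For every integer $x\geq0$,
\begin{equation}\label{count}
\#\{1\leq j\leq2x\mid\gcd(j,6)=1\}=x-\lfloor(x+1)/3\rfloor.
\end{equation}

\begin{theorem}\label{explicit}
Let $t\geq2$, $n=(4^t-1)/3$ and $2\leq d\leq2^{t-1}$. Then there is a pure quantum code
$$[[n,\ n-2t(\lceil2d/3\rceil-1),\ \geq d]]_2.$$
\end{theorem}
\begin{proof}
Let $J=\{1\leq j\leq2d-2\mid\gcd(j,6)=1\}$. By \eqref{count}, $|J|=\lceil2d/3\rceil-1$. Each of $0,1,\ldots,2d-2$ is either a multiple of $3$ or a power of $2$ times an element of $J$. Hence $\delta(S\cup2S)\geq2d$.

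The coset computation is the usual one for binary BCH codes (compare \cite{S99}). Suppose that $2^ai\equiv\pm j\pmod m$ with $i,j\in J$ and $0\leq a<2t$. After exchanging $i$ and $j$ and replacing $a$ by $2t-a$ if necessary, we have $a\leq t$. Then
$$|2^ai\mp j|\leq(2^t+1)(2^t-2)<m,$$
so the congruence is an equality of integers. As $i$ and $j$ are odd and positive, the sign is $+$, $a=0$ and $i=j$. Thus $|Z_J|=2t|J|$ and $Z_J\cap(-Z_J)=\emptyset$. Theorem~\ref{main} applies to $T_J$, and $2|T_J|=2t|J|$. The code is pure by Theorem~\ref{herm}.
\end{proof}

\begin{example}
Let $t=5$ and $d=9$. Then $J=\{1,5,7,11,13\}$, and $T_J$ is the union of the $4$-cyclotomic cosets of $1,7,10,13,22$ modulo $1023$. It contains $1,4,\ldots,16$ but not $19$, and the quaternary BCH bound for this progression is only $7$. The transform of the binary image vanishes at $0,1,\ldots,16$. So the image has weight at least $18$, and we obtain a $[[341,291,\geq9]]_2$ code.
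\end{example}

Table~\ref{finite} compares Theorem~\ref{explicit} with the narrow-sense constacyclic BCH codes of the same length and designed distance (see \cite{ZLWY20} for this family). For those codes $T$ is the union of the cosets of $1,4,\ldots,3d-5$. In the range of the table this means $\lfloor3(d-2)/4\rfloor+1$ cosets of size $t$.

\begin{table}[h]
\centering
\caption{Quantum Codes Comparison}\label{finite}
\begin{tabular}{|c|c|c|}
\hline
$t$ & codes from Theorem~\ref{explicit} & narrow-sense constacyclic BCH codes\\ \hline
$5$ & $[[341,291,\geq9]]_2$ & $[[341,281,\geq9]]_2$\\ \hline
$6$ & $[[1365,1305,\geq9]]_2$ & $[[1365,1293,\geq9]]_2$\\ \hline
$6$ & $[[1365,1281,\geq12]]_2$ & $[[1365,1269,\geq12]]_2$\\ \hline
$6$ & $[[1365,1257,\geq15]]_2$ & $[[1365,1245,\geq15]]_2$\\ \hline
$6$ & $[[1365,1233,\geq18]]_2$ & $[[1365,1209,\geq18]]_2$\\ \hline
$6$ & $[[1365,1209,\geq21]]_2$ & $[[1365,1185,\geq21]]_2$\\ \hline
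$8$ & $[[21845,21541,\geq30]]_2$ & $[[21845,21493,\geq30]]_2$\\ \hline
$8$ & $[[21845,21221,\geq60]]_2$ & $[[21845,21141,\geq60]]_2$\\ \hline
\end{tabular}
\end{table}

\subsection{Quantum Codes of Every Large Length}
If we give up dual containment, one more coset can be saved when $d\equiv2\pmod3$.

\begin{proposition}\label{classical}
Let $d\geq3$, $N=\lceil2(d-2)/3\rceil$ and $n=(4^t-1)/3>tN$. Then there is a linear $[n,\geq n-tN,\geq d]$ code over $\F_4$.
\end{proposition}
\begin{proof}
Let
\begin{equation}\label{Jprime}
J'=\{-1\}\cup\{1\leq j\leq2d-6\mid\gcd(j,6)=1\}.
\end{equation}
By \eqref{count}, $|J'|=d-2-\lfloor(d-2)/3\rfloor=N$. Hence $|T_{J'}|\leq tN<n=|\Omega|$. The $2d-1$ consecutive residues $-4,-3,\ldots,2d-6$ lie outside $S\cup2S$. Now apply Proposition~\ref{param} to $C(T_{J'})$.
\end{proof}

For $d=5$ the coefficient is $2$, as for the codes of Dumer and Zinoviev \cite{DZ78}. To turn these classical codes into quantum codes we append a short block of qubits. This is the combination construction of Lai and Brun \cite[Section V]{LB12}, and we include a proof of the form that we need.

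\begin{lemma}\label{transfer}
Fix $d\geq3$. Suppose that there is an additive code of length $n$ and distance at least $d$ whose redundancy is at most an integer $\rho=O(\log n)$. Then $R(n,d)\leq\rho+O(\log\log n)$.
\end{lemma}
\begin{proof}
Take the shortest code $[[n_1,k_1,\geq d]]_2$ from Theorem~\ref{explicit} with $k_1\geq\rho$, and let $\cS_1$ be its stabilizer. Then $n_1=O(\log n)$ and $n_1-k_1=O(\log\log n)$. Shorten the given code to length $n-n_1$, and write the result as
$$C=\{x\mid x*u_i=0\text{ for }1\leq i\leq\rho\},$$
where the $u_i$ need not be independent. The form $*$ is nondegenerate on $\cS_1^\bot/\cS_1$, which has binary dimension $2k_1$. So there are $X_i,Z_i\in\cS_1^\bot$ for $1\leq i\leq\rho$ with $X_i*X_j=Z_i*Z_j=0$, and with $X_i*Z_j$ equal to $1$ for $i=j$ and $0$ otherwise. Put
$$u_i'=X_i+\sum_{j<i}(u_i*u_j)Z_j.$$
Then $u_i'*u_j'=u_i*u_j$ for all $i,j$, and the $u_i'$ are independent modulo $\cS_1$. Consequently the words $(u_i,u_i')$ and the words $(0,s)$ with $s\in\cS_1$ generate an additive code $\cS\subseteq\cS^\bot$ of length $n$ and binary dimension $\rho+n_1-k_1$.

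Let $(x,y)\in\cS^\bot$ have weight less than $d$. Then $y\in\cS_1^\bot$, so $y=0$ by purity. It follows that $x\in C$, so $x=0$.
\end{proof}

\begin{theorem}\label{all}
For every fixed $d\geq3$,
$$R(n,d)\leq\Big\lceil\frac{2(d-2)}3\Big\rceil\log_2n+O(\log\log n).$$
\end{theorem}
\begin{proof}
Take the least $t$ with $(4^t-1)/3\geq n$, so that $2t<\log_2n+4$. Shorten the code of Proposition~\ref{classical} to length $n$. Its redundancy is at most $2tN$, and Lemma~\ref{transfer} applies.
\end{proof}

\begin{remark}
The binary codes of \cite{ZG15} with primitive modulus have $m=4^t-1$, $t=2^b$ and $n=2^{t-1}(2^t-1)$. For large $t$, the bound in that paper guarantees distance $d$ only if $T$ contains $-1,\ldots,-(2d-3)$. These residues occupy $\lceil3(2d-3)/4\rceil$ cosets of size $t$, so the coefficient is at least $\frac12\lceil3(2d-3)/4\rceil$. Theorem~\ref{all} is strictly better for $d=3$, for $d=5$, and for $d\geq6$, where $(6d-9)/8>(2d-2)/3$. Theorem~\ref{four} below is strictly better for $d=4$. Table~\ref{coef} also lists the earlier linear quaternary codes, to which Lemma~\ref{transfer} applies as well. We do not improve on them for $d=3,5,6,7,10$.
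\end{remark}

\begin{table}[h]
\centering
\caption{Coefficients of $\log_2n$ in the Redundancy}\label{coef}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$d$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 20 & 50\\ \hline
Zhang and Ge \cite{ZG15}, primitive $m$ & 1.5 & 2 & 3 & 3.5 & 4.5 & 5 & 6 & 6.5 & 7.5 & 8 & 14 & 36.5\\ \hline
linear codes listed in \cite{YD04} & 1 & 1.45 & 2 & 17/6 & 4 & 5 & 6 & 6 & 7 & 8 & 14 & 36\\ \hline
Theorems~\ref{all} and~\ref{four} & 1 & \textbf{1.089} & 2 & 3 & 4 & \textbf{4} & \textbf{5} & 6 & \textbf{6} & \textbf{7} & \textbf{12} & \textbf{32}\\ \hline
\end{tabular}
\end{table}

\section{Lower Bounds on the Redundancy}\label{bounds}
We now ask how far Theorem~\ref{all} can be improved. Both obstacles below come from the relation $1+\omega+\omega^2=0$.

\subsection{Algebraic Check Systems}
Let $\overline\F_2$ be the algebraic closure of $\F_2$.

\begin{definition}
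An \emph{algebraic check system} of type $(\kappa,N)$ consists of
\begin{enumerate}
\item an irreducible affine variety $X$ over $\overline\F_2$ of dimension $\kappa\geq1$, with a free action of a finite group $G$ of automorphisms;
\item morphisms $\psi_c:X\to\overline\F_2^{\,N}$ for $c\in\F_4$, such that $\psi_{c+c'}=\psi_c+\psi_{c'}$.
\end{enumerate}
It has \emph{distance at least $d$} if the equations
$$\sum_{i=1}^wc_i=0,\qquad\sum_{i=1}^w\psi_{c_i}(x_i)=0$$
have no solution with $1\leq w<d$, all $c_i\neq0$, and $x_1,\ldots,x_w$ in distinct $G$-orbits.
\end{definition}

Over a large field of definition with $2^M$ elements, take one locator from each orbit of rational points. This gives an additive code of length about $2^{M\kappa}/|G|$, defined by $NM+2$ binary checks. The system therefore provides the coefficient $N/\kappa$. Extended BCH codes, for example, have $X=\overline\F_2$, $G$ trivial, and $\psi_c(x)=(cx^j)_j$ with $1\leq j\leq d-2$ and $4\nmid j$.

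\begin{theorem}\label{algebraic}
Let $d\geq3$. The minimum of $N/\kappa$ over all algebraic check systems of distance at least $d$ is $\lceil2(d-2)/3\rceil$.
\end{theorem}
\begin{proof}
Put $a=\lfloor(d-1)/3\rfloor$. Put $b=1$ if $d-1\equiv2\pmod3$, and $b=0$ otherwise. Then $w=3a+2b$ satisfies $2\leq w<d$, and
$$2a+b=\lfloor2(d-1)/3\rfloor=\lceil2(d-2)/3\rceil.$$
Divide $\{1,\ldots,w\}$ into $a$ blocks of size three and $b$ blocks of size two. Assign the symbols $c_i=1,\omega,\omega^2$ to each block of size three, and $c_i=1,1$ to a block of size two. The symbols of a block sum to zero, and no proper nonempty part of a block has this property.

Let $Y\subseteq X^w$ be the open set defined by two conditions: $x_i\neq\gamma x_j$ for all $i,j$ and all $1\neq\gamma\in G$, and $x_i\neq x_j$ whenever $i$ and $j$ lie in different blocks. Let $\Delta$ be the set of points of $Y$ which are constant on each block. Since $G$ acts freely, $\Delta$ is nonempty, and it has dimension $\kappa(a+b)$.

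We claim that $\Delta$ is the zero set of $\sum_i\psi_{c_i}(x_i)$ on $Y$. It is contained in the zero set by additivity. Conversely, at a zero, collect the terms which have the same locator. We obtain a relation on fewer than $d$ points in distinct orbits, with symbols summing to zero. All collected symbols must therefore vanish. Only terms of the same block can be collected, so the point is constant on each block. This proves the claim.

By Lemma~\ref{krull}, $\kappa(a+b)\geq\kappa(3a+2b)-N$. That is, $N/\kappa\geq2a+b$.

For equality, take $X=\overline\F_2\setminus\{0\}$, $G=U_3$ and $\psi_c(x)=(c^{\bar j}x^j)_{j\in J'}$. Here $J'$ is given by \eqref{Jprime}, and $\bar j\in\{1,2\}$ is congruent to $j$ modulo $3$. Any finite set of points in distinct orbits can be included among the $\beta_i$ for some large $t$. The equation $\sum_ic_i^{\bar j}\beta_i^j=0$ is equivalent to $\sum_ic_i\beta_i^j=0$ if $\bar j=1$, and to $\sum_ic_i\beta_i^{2j}=0$ if $\bar j=2$. So these equations define $C(T_{J'})$, whose distance is at least $d$ by the proof of Proposition~\ref{classical}.
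\end{proof}

\begin{remark}
Theorem~\ref{algebraic} does not apply to constructions whose distance depends on the particular finite field, such as those using norm forms in \cite{YD04}, or on a combinatorial choice of locators. The next bound applies to all binary stabilizer codes.
\end{remark}

\subsection{Even Distances}
For an integer $u\geq1$, the function $uH(\theta)-H((1-\theta)/2)$ increases strictly on $[0,\frac13]$ from $-1$ to $(u-1)H(\frac13)$. Let $\theta_u\in(0,\frac13]$ be its zero, and put
$$\lambda_u=\frac1{H(\theta_u)}=\frac u{H((1-\theta_u)/2)}.$$
Then $\lambda_u>u$. For instance, $\lambda_1=1/H(\frac13)=1.0889\ldots$ and $\lambda_2=2.017\ldots$.

We use the polynomial method of Croot, Lev and Pach \cite{CLP17} and of Ellenberg and Gijswijt \cite{EG17}, with unequal degree thresholds for the three variables. For $u=1$ the argument is that of the bound on tri-colored sum-free sets in \cite{BCC17}. Its consequence for linear codes of distance four is noted in \cite[Proposition 1.3]{Y26}.

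\begin{lemma}\label{slice}
An additive code of length $n$, redundancy $\rho$ and distance at least $2u+2$ satisfies $\lfloor n/u\rfloor\leq4\cdot2^{\rho/\lambda_u}$.
\end{lemma}
\begin{proof}
Put $M=\lfloor n/u\rfloor$, $\theta=\theta_u$ and $L=2^{H(\theta)\rho}$. Then $L^u=2^{H((1-\theta)/2)\rho}$. We may assume that $M\geq2L$. Let $\phi_i$ be the check maps of the code, and choose disjoint sets $I_1,\ldots,I_u$ of $M$ positions each. For $a\in I_1$ and $\mathbf b,\mathbf c\in I_1\times\cdots\times I_u$, define vectors in $\F_2^\rho$ by
$$x_a=\phi_a(1),\qquad y_{\mathbf b}=\phi_{b_1}(\omega)+\sum_{i=2}^u\phi_{b_i}(1),\qquad z_{\mathbf c}=\phi_{c_1}(\omega^2)+\sum_{i=2}^u\phi_{c_i}(1).$$
The sum $x_a+y_{\mathbf b}+z_{\mathbf c}$ is the syndrome of a word of weight at most $2u+1$. It vanishes exactly when that word is zero, that is, when $\mathbf b=\mathbf c$ and $a=b_1$.

On $\F_2^\rho$, the indicator function of $x+y+z=0$ is
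$$P(x,y,z)=\prod_{k=1}^\rho(1+x_k+y_k+z_k)=\sum_{A,B,D}x^Ay^Bz^D.$$
Here $A,B,D$ run over pairwise disjoint subsets of $\{1,\ldots,\rho\}$, and $x^A=\prod_{k\in A}x_k$. Consider the functions $\mu:I_1\to\F_2$ such that $\sum_a\mu(a)x_a^A=0$ whenever $|A|\leq\theta\rho$. They form a space of dimension at least $M-L$. One of them equals $1$ on an information set of this space, and so has weight at least $M-L$. For this $\mu$, form the matrix
$$\Gamma(\mathbf b,\mathbf c)=\sum_{a\in I_1}\mu(a)P(x_a,y_{\mathbf b},z_{\mathbf c}).$$
It is diagonal with entries $\mu(b_1)$, so its rank is at least $(M-L)M^{u-1}\geq M^u/2$.

In the expansion of $\Gamma$, only the terms with $|A|>\theta\rho$ survive. In each of them, $B$ or $D$ has size at most $(1-\theta)\rho/2$. Group the terms by $B$ if $B$ is this small, and by $D$ otherwise. This writes $\Gamma$ as a sum of at most $2L^u$ matrices of rank at most one. Hence $M^u\leq4L^u$, and $M\leq4L$.
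\end{proof}

\begin{theorem}\label{even}
For every fixed $u\geq1$,
$$R(n,2u+2)\geq\lambda_u\log_2n-O(1),\qquad\text{where }\lambda_u>u.$$
Thus binary stabilizer codes do not attain the Hamming coefficient $\lfloor(d-1)/2\rfloor$ at any even distance $d\geq4$.
\end{theorem}
\begin{proof}
Let $d=2u+2$, and let $\cS$ be the stabilizer of an $[[n,k,\geq d]]_2$ code. For large $n$ we may assume that $n-k\leq n/(2d)$, since otherwise the bound holds. The words of $\cS^\bot$ of weight less than $d$ lie in $\cS$. Their span therefore has a basis consisting of at most $n-k$ such words, and all of them are supported on a common set of at most $(d-1)(n-k)$ positions. Shorten $\cS^\bot$ at these positions. The result has length at least $n/2$, redundancy at most $n-k$ and distance at least $d$. Apply Lemma~\ref{slice}.
\end{proof}

At distance four the coefficient in Theorem~\ref{even} is sharp.

\begin{theorem}\label{four}
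We have
$$R(n,4)=\frac{\log_2n}{H(1/3)}+O(\sqrt{\log n}).$$
\end{theorem}
\begin{proof}
The lower bound is Theorem~\ref{even} with $u=1$. By Theorem~\ref{sumfree}, there is a tri-colored sum-free set $(x_i,y_i,z_i)_{1\leq i\leq n}$ in $\F_2^\rho$ with $\rho=\lambda_1\log_2n+O(\sqrt{\log n})$. Define $\phi_i:\F_4\to\F_2^\rho\times\F_4$ by $\phi_i(0)=0$ and
$$\phi_i(1)=(x_i,1),\qquad\phi_i(\omega)=(y_i,\omega),\qquad\phi_i(\omega^2)=(z_i,\omega^2).$$
These maps are additive because $x_i+y_i+z_i=0$. They define an additive code of redundancy at most $\rho+2$, in which the symbols of each word sum to zero. In particular, no word has weight one.

A word of weight two has equal symbols at two positions $i\neq j$. It would give $x_i=x_j$, $y_i=y_j$ or $z_i=z_j$. A word of weight three has the symbols $1,\omega,\omega^2$. It would give $x_i+y_j+z_k=0$ with $i,j,k$ distinct. In either case we get a zero sum whose three indices are not all equal, which is impossible. So the distance is at least four, and Lemma~\ref{transfer} completes the proof.
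\end{proof}

\end{document}
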